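\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Independent domination of graphs with given minimum degree or bounded degree ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The independent domination number $i(G)$ is the smallest size of a maximal independent set of a graph $G$.
We prove that for all $n\ge 2\delta\ge2$, the maximum of $i(G)$ over $n$-vertex graphs of minimum degree at least $\delta$ is exactly
$n-\min_{p\ge2}(\lceil n/p\rceil+(p-2)\delta)$.
This is the exact form of a bound conjectured by Favaron and proved by Sun and Wang, and it shows that $n/6$ is the minimum degree threshold for $i(G)\le n/2$.
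We also prove a bound that involves neither the minimum nor the maximum degree.
If $G$ has no isolated vertex, $\rho\ge2$, and the neighbors of each vertex $v$ have average degree at most $\rho$ times the degree of $v$, then $i(G)\le \frac{\rho^2+4}{(\rho+2)^2}n$.
For $\rho>2$ we determine all graphs attaining this bound.
Both results have tight versions for graphs of bounded chromatic number.
\end{abstract}

\section{Introduction}
We consider finite simple graphs.
The degree and the set of neighbors of a vertex $v$ in a graph $G$ are denoted by $d(v)$ and $N(v)$, and $N[v]=N(v)\cup\{v\}$.
For $X\subseteq V(G)$, let $N(X)=\bigcup_{v\in X}N(v)$ and let $G[X]$ be the subgraph induced by $X$.
If each $v\in X$ has a weight $z_v$, then $z(X)$ stands for $\sum_{v\in X}z_v$.

An \emph{independent dominating set} is an independent set containing a neighbor of every vertex outside it; equivalently, it is a maximal independent set.
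The notion goes back to Berge~\cite{Berge} and Ore~\cite{Ore}.
The smallest size of such a set in $G$ is denoted by $i(G)$.
Goddard and Henning~\cite{GH2013} give a survey.

Our subject is how large $i(G)$ can be for an $n$-vertex graph $G$ whose degrees are restricted.
Rosenfeld~\cite{Rosenfeld} showed that $i(G)\le n/2$ if $G$ is regular of positive degree.
For irregular graphs there have been two lines of work.

The first concerns the minimum degree $\delta$.
A theorem of Bollob\'as and Cockayne~\cite{BC} gives $i(G)\le n+2-2\sqrt n$ when $\delta\ge1$, and in 1988 Favaron~\cite{Favaron} conjectured that
\begin{equation}\label{eq:favaron}
    i(G)\le n+2\delta-2\sqrt{\delta n}.
\end{equation}
After partial results of Haviland~\cite{Haviland} and of Glebov and Kostochka~\cite{GK}, the conjecture was proved by Sun and Wang~\cite{SW}.
The bound is attained when $n=p^2\delta$ for an integer $p\ge2$, but in general it is not the exact maximum.
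For bounds involving the chromatic number, see MacGillivray and Seyffarth~\cite{MS} and Goddard and Henning~\cite{GH2020}.

The second line concerns graphs of maximum degree at most $\Delta$ without isolated vertices.
Akbari et al.~\cite{Akbari} settled the case $\Delta=3$.
Cho, Choi, and Park~\cite{CCP} settled the case $\Delta=4$ and conjectured that
\begin{equation}\label{eq:ckko}
    i(G)\le \left(1-\frac{\Delta}{\lfloor(\Delta+2)^2/4\rfloor}\right)n.
\end{equation}
Cho, Kim, Kim, and Oum~\cite{CKKO} proved this, together with a refinement for connected graphs.

We treat both lines by one method. Our first theorem solves the minimum degree problem exactly, with or without a restriction on the chromatic number.

\begin{theorem}\label{thm:mindeg}
    Let $\delta\ge1$, $n\ge2\delta$, and $c\ge2$ be integers.
    The maximum of $i(G)$ over all $c$-colorable $n$-vertex graphs $G$ of minimum degree at least $\delta$ is
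    \[
        n-\min_{2\le p\le c}\left(\left\lceil \frac np\right\rceil+(p-2)\delta\right),
    \]
    where $p$ ranges over integers.
    Without the restriction on colorings, the same formula holds with the minimum taken over all integers $p\ge2$.
\end{theorem}

Since $n/p+p\delta\ge2\sqrt{\delta n}$, Theorem~\ref{thm:mindeg} implies \eqref{eq:favaron}; our proof does not use \eqref{eq:favaron}.
The theorem also shows that $i(G)\le n/2$ whenever $\delta\ge n/6$, whereas \eqref{eq:favaron} needs $\delta\ge n/4$ for this conclusion.
The constant $1/6$ cannot be lowered: if $3$ divides $n$ and $\delta<n/6$, then the maximum is at least $2n/3-\delta>n/2$.

Our second theorem shows that a bound such as \eqref{eq:ckko} does not require the degrees to be bounded.
It is enough to compare each vertex with its neighbors, and only on average.
Define the \emph{degree ratio} of a non-isolated vertex $v$ by
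\[
    \rho(v)=\frac{1}{d(v)^2}\sum_{u\in N(v)}d(u),
\]
which is the average degree of the neighbors of $v$ divided by $d(v)$.
Let $\rho^*(v)=\max_{u\in N[v]}\rho(u)$, and let $\lambda$ be the non-increasing function
\[
    \lambda(x)=\begin{cases}
        1/2&\text{if }x\le2,\\
        4x/(x+2)^2&\text{if }x\ge2.
    \end{cases}
\]

\begin{theorem}\label{thm:local}
    Every $n$-vertex graph $G$ without isolated vertices satisfies
    \[
        i(G)\le n-\sum_{v\in V(G)}\lambda(\rho^*(v)).
    \]
    In particular, if all degree ratios are at most $\rho$, then $i(G)\le(1-\lambda(\rho))n$.
\end{theorem}

For example, Rosenfeld's bound $i(G)\le n/2$ remains true whenever the degrees of adjacent vertices differ by a factor of at most $2$.
Such a graph may have an independent set of size $2n/3$, and the ratio of its maximum and minimum degrees may be arbitrarily large.

The extremal graphs for both theorems are of the type used by Favaron~\cite{Favaron}.
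For positive integers $k,q_1,\ldots,q_p$, let $H_k(q_1,\ldots,q_p)$ consist of a complete $p$-partite graph with parts $A_1,\ldots,A_p$ of size $k$ and, for each $j$, a set of $q_j$ further vertices whose neighborhood is $A_j$.
We write $H_k(p\times q)$ when $q_1=\cdots=q_p=q$.

\begin{theorem}\label{thm:equality}
    Let $\rho>2$ and let $G$ be an $n$-vertex graph without isolated vertices in which all degree ratios are at most $\rho$.
    Then $i(G)=(1-\lambda(\rho))n$ if and only if $\rho=2p-2$ for an integer $p$ and each component of $G$ is isomorphic to $H_k(p\times(p-1)k)$ for some $k$.
\end{theorem}

These graphs have chromatic number $\rho/2+1$.
When the chromatic number is at most this value, we obtain a bound that is tight for every rational $\rho$.

\begin{theorem}\label{thm:colorable}
    Let $c\ge2$ be an integer and let $\rho\ge2c-2$.
    If $G$ is a $c$-colorable $n$-vertex graph without isolated vertices in which all degree ratios are at most $\rho$, then
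    \[
        i(G)\le\left(1-\frac{\rho}{c(\rho+2-c)}\right)n.
    \]
    If $\rho=\Delta/\delta$ for positive integers $\Delta$ and $\delta$, then the bound is attained by a graph of minimum degree $\delta$ and maximum degree $\Delta$.
\end{theorem}

Theorems~\ref{thm:local} and~\ref{thm:equality} have the following consequence.

\begin{corollary}\label{cor:degrees}
    Let $1\le\delta\le\Delta$ be integers and let $G$ be an $n$-vertex graph whose degrees lie between $\delta$ and $\Delta$.
    If $\Delta\le2\delta$, then $i(G)\le n/2$.
    If $\Delta>2\delta$, then
    \[
        i(G)\le\frac{\Delta^2+4\delta^2}{(\Delta+2\delta)^2}\,n,
    \]
    with equality if and only if $\Delta=(2p-2)\delta$ for an integer $p$ and each component of $G$ is isomorphic to $H_\delta(p\times(p-1)\delta)$.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:degrees} assuming Theorems~\ref{thm:local} and~\ref{thm:equality}]
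    All degree ratios are at most $\rho=\Delta/\delta$, so Theorem~\ref{thm:local} gives both inequalities.
    If $\rho=2p-2$, then the degrees in $H_k(p\times(p-1)k)$ are $k$ and $\rho k$.
    Both lie between $\delta$ and $\Delta$ exactly when $k=\delta$.
    Thus Theorem~\ref{thm:equality} gives the case of equality.
\end{proof}

Unlike Theorems~\ref{thm:mindeg} and~\ref{thm:colorable}, Corollary~\ref{cor:degrees} is not exact for all parameters.
For $\delta=1$, it agrees with \eqref{eq:ckko} when $\Delta$ is even and is slightly weaker when $\Delta\ge3$ is odd.
For $\rho=\Delta/\delta\ge2$, the corollary and Proposition~\ref{prop:sharp} place the infimum of $1-i(G)/n$ between $\frac{4\rho}{(\rho+2)^2}$ and $\frac{4\rho}{(\rho+2)^2-1}$.
We do not close this gap when $\rho$ is not an even integer, and we do not extend the refinement for connected graphs in~\cite{CKKO}.

The proof in~\cite{CKKO} is an induction that reduces the problem to graphs with many vertices of degree $1$.
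Our proofs use no induction, and rest on the following two steps.
\begin{enumerate}[(1)]
    \item We take an independent set $B$ maximizing $\abs B-\abs{N(B)}$ and a fractional matching of $N(B)$ into $B$.
    A maximal independent set is small if it dominates much of the capacity in $B$ that the matching leaves unused.
    \item We choose the matching so that the weight of an edge is a product of weights of its ends.
    The unused capacity at a vertex $b$ then certifies that the neighbors of $b$ send many edges to $B$, and so the main estimates can be made separately for each $b$.
\end{enumerate}
The decomposition in (1) is classical; see Nemhauser and Trotter~\cite{NT}.
Matchings were used to bound $i(G)$ by Blidia, Chellali, and Maffray~\cite{BCM}.
Step (2) is a variant of Sinkhorn's matrix scaling~\cite{Sinkhorn}.
We also use the random ordering from the probabilistic proof of the Caro--Wei theorem; see~\cite{AS}.

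Section~\ref{sec:lem} develops (1) and (2).
Section~\ref{sec:extremal} treats the constructions, and Section~\ref{sec:main} completes the proofs of the four theorems.

\section{Several lemmas}\label{sec:lem}

In this section, $G$ is an $n$-vertex graph without isolated vertices.
Among all independent sets $B$ of $G$, including the empty set, choose one that maximizes $\abs B-\abs{N(B)}$ and, subject to this, has the fewest vertices.
Put
\[
    A=N(B),\qquad R=V(G)\setminus(A\cup B),\qquad a=\abs A,\qquad \sigma=\abs B-a.
\]
Thus $n=\abs R+2a+\sigma$, and $\sigma>0$ unless $B=\emptyset$.
For $T\subseteq A$, let
\[
    \Gamma(T)=N(T)\cap B\quad\text{and}\quad f(T)=\abs{\Gamma(T)}-\abs T.
\]
We abbreviate $\Gamma(\{v\})$ to $\Gamma(v)$.

\begin{lemma}\label{lem:crown}
    The following hold.
    \begin{enumerate}[(i)]
        \item $f(T)\ge1$ for every nonempty $T\subseteq A$.
        \item $n-i(G)\ge\abs R/2+a+f(I\cap A)$ for every maximal independent set $I$ of $G$.
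    \end{enumerate}
\end{lemma}
\begin{proof}
    For (i), the set $B'=B\setminus\Gamma(T)$ is a proper subset of $B$ with $N(B')\subseteq A\setminus T$.
    By the choice of $B$, we have $\sigma-f(T)\le\abs{B'}-\abs{N(B')}<\sigma$.

    For (ii), the set $B\cup(I\cap R)$ is independent and its neighbors lie in $A\cup(R\setminus I)$.
    The choice of $B$ gives $\abs{I\cap R}\le\abs{R\setminus I}$, so $\abs{R\setminus I}\ge\abs R/2$.
    The three disjoint sets $R\setminus I$, $A\setminus I$, and $\Gamma(I\cap A)$ avoid $I$, and therefore
    \[
        n-i(G)\ge n-\abs I\ge \abs R/2+a-\abs{I\cap A}+\abs{\Gamma(I\cap A)}.\qedhere
    \]
\end{proof}

The next lemma provides the fractional matching. It gives weight $z_v\beta_b$ to the edge $vb$, and $y_b$ is the unused capacity at $b$.

\begin{lemma}\label{lem:weights}
    There are real numbers $z_v>0$ for $v\in A$ and $\beta_b\in(0,1]$ for $b\in B$ such that, with $y_b=1-\beta_b\,z(N(b))$, the following hold.
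    \begin{enumerate}[(i)]
        \item $z_v\,\beta(\Gamma(v))=1$ for every $v\in A$. In particular, $z_v\ge1/\abs{\Gamma(v)}$.
        \item $y_b\ge0$ for every $b\in B$, and if $y_b>0$, then $\beta_b=1$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    We may assume that $B\ne\emptyset$. For $x\in[0,\infty)^B$, let
    \[
        \Psi(x)=\sum_{b\in B}x_b+\sum_{v\in A}\ln\Bigl(\sum_{b\in\Gamma(v)}e^{-x_b}\Bigr).
    \]
    Let $b_0\in B$.
    By Lemma~\ref{lem:crown}(i) and Hall's theorem, $A$ can be matched into $B\setminus\{b_0\}$.
    If $v$ is matched to $b$, then the term of $v$ in the second sum is at least $-x_b$.
    Hence $\Psi(x)\ge x_{b_0}$.
    As this holds for every $b_0$, the continuous function $\Psi$ attains its minimum at some point $x$.

    Put $\beta_b=e^{-x_b}$ and $z_v=1/\beta(\Gamma(v))$, so that (i) holds.
    The partial derivative of $\Psi$ with respect to $x_b$ at this point is $y_b$.
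    It is nonnegative by minimality, and it vanishes if $x_b>0$. This proves (ii).
\end{proof}

We fix these weights from now on.

\begin{lemma}\label{lem:identity}
    We have $y(B)=\sigma$, and every $T\subseteq A$ satisfies
    \begin{equation}\label{eq:identity}
        f(T)=\sum_{b\in\Gamma(T)}\bigl(y_b+\beta_b\,z(N(b)\setminus T)\bigr).
    \end{equation}
    Consequently, $f(T)\ge y(\Gamma(T))$ and $f(T\cup T')\le f(T)+f(T')$ for all $T,T'\subseteq A$.
\end{lemma}
\begin{proof}
    Summing Lemma~\ref{lem:weights}(i) over $v\in T$ gives $\abs T=\sum_{b\in\Gamma(T)}\beta_b\,z(N(b)\cap T)$.
    Subtracting this from $\abs{\Gamma(T)}$ yields \eqref{eq:identity}, and the case $T=A$ gives $y(B)=\sigma$.
    The last two assertions hold because the term of each $b$ in \eqref{eq:identity} is at least $y_b\ge0$ and does not increase when $T$ is enlarged.
\end{proof}

Since $y(B)=\sigma$, we have $a=\sum_{b\in B}(1-y_b)$ and
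\begin{equation}\label{eq:order}
    n=\abs R+\sum_{b\in B}(2-y_b).
\end{equation}
Suppose that $I$ is a random maximal independent set of $G$, and let $\pi_b$ be the probability that $I$ meets $N(b)$.
Taking expectations in Lemma~\ref{lem:crown}(ii) and using \eqref{eq:identity}, we obtain
\begin{equation}\label{eq:expect}
    n-i(G)\ge\frac{\abs R}2+\sum_{b\in B}(1-y_b+y_b\pi_b).
\end{equation}

For a linear order of $A$, let $P$ be the set of vertices of $A$ that precede all their neighbors in $A$.
This set is independent.
For each order, choose any maximal independent set $I$ of $G$ containing $P$.
When the order is uniformly random, we call $I$ a \emph{random-order set}.

\begin{lemma}\label{lem:random}
    Let $b\in B$ with $y_b>0$, and let $r=1/(1-y_b)$.
    Then $1<r\le\rho(b)$, and every random-order set satisfies
    \[
        \pi_b\ge\frac1{\rho(b)+1-r}.
    \]
\end{lemma}
\begin{proof}
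    Let $K=N(b)$ and $k=\abs K$, and for $v\in K$ let $D_v=\abs{N(v)\cap A}$.
    Since $\beta_b=1$, we have $z(K)=1/r$.
    By Lemma~\ref{lem:weights}(i) and the Cauchy--Schwarz inequality,
    \begin{equation}\label{eq:cs1}
        \sum_{v\in K}\abs{\Gamma(v)}\ge\sum_{v\in K}\frac1{z_v}\ge\frac{k^2}{z(K)}=k^2r.
    \end{equation}
    As $\sum_{v\in K}d(v)=k^2\rho(b)$, it follows that $0\le\sum_{v\in K}D_v\le k^2(\rho(b)-r)$.

    For $v\in K$, let $\mathcal E_v$ be the event that $v$ is the first vertex of $K\cup(N(v)\cap A)$.
    These events are pairwise disjoint, and $\mathcal E_v$ implies $v\in P$.
    A second application of the Cauchy--Schwarz inequality gives
    \begin{equation}\label{eq:cs2}
        \pi_b\ge\sum_{v\in K}\Pr(\mathcal E_v)\ge\sum_{v\in K}\frac1{k+D_v}
        \ge\frac{k^2}{k^2+\sum_{v\in K}D_v}\ge\frac1{\rho(b)+1-r},
    \end{equation}
    as required.
\end{proof}

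The last lemma is the core of Theorem~\ref{thm:mindeg}.
Part (i) alone would give \eqref{eq:favaron}.
Parts (ii) and (iii) improve on it when $a$ is not a multiple of $\delta$.

\begin{lemma}\label{lem:round}
    Suppose that $B\ne\emptyset$ and that $G$ has minimum degree at least $\delta\ge1$.
    Let $g$ be a real number such that every $v\in A$ belongs to a set $T_v\subseteq A$ with $f(T_v)\le g$.
    Put $E=ga-\delta\sigma$.
    \begin{enumerate}[(i)]
        \item $E\ge0$, and hence $g>0$.
        \item If $\sigma>kg$ for a positive integer $k$, then $E+E^2/g^2\ge\delta\bigl((k+1)\delta-a\bigr)$.
        \item If $\sigma>2g$ and $a<3\delta$, then $3\delta-a\le3g-\sigma$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    By Lemma~\ref{lem:identity}, we have $y(\Gamma(v))\le y(\Gamma(T_v))\le g$ for all $v\in A$.
    For any $T\subseteq A$, each vertex of $B\setminus\Gamma(T)$ has at least $\delta$ neighbors in $A\setminus T$. Hence
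    \begin{equation}\label{eq:complement}
        \delta(\sigma-f(T))\le\delta\,y(B\setminus\Gamma(T))\le\sum_{v\in A\setminus T}y(\Gamma(v))\le g(a-\abs T).
    \end{equation}
    The case $T=\emptyset$ proves (i).

    We turn to (ii).
    Taking $T=T_v$ in \eqref{eq:complement} gives $\abs{T_v}\le\delta+E/g$.
    Let $L=\delta+g+E/g$.
    Then $\abs{\Gamma(v)}\le\abs{T_v}+f(T_v)\le L$, so $z_v\ge1/L$ for all $v\in A$.
    Let $B_1=\{b\in B:y_b>0\}$.
    Every $b\in B_1$ has $\beta_b=1$ and thus $y_b\le1-\delta/L$, that is,
    \begin{equation}\label{eq:L}
        \frac1L\ge\frac{y_b}{L-\delta}.
    \end{equation}
    For $b\in B_1$, define
    \[
        s(b)=\min_{v\in N(b)}\max\bigl(0,\ \delta-\abs{N(b)\cap T_v}\bigr).
    \]
    Then $\abs{N(b)\setminus T_v}\ge s(b)$ for every $v\in N(b)$.
    Apply \eqref{eq:identity} to $T_v$, keep only the terms with $b\in\Gamma(v)\cap B_1$, and sum over $v\in A$. This gives
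    \[
        ga\ge\sum_{b\in B_1}\sum_{v\in N(b)}\bigl(y_b+z(N(b)\setminus T_v)\bigr)
        \ge\delta\sigma+\frac\delta L\sum_{b\in B_1}s(b).
    \]
    By \eqref{eq:L}, we deduce that
    \begin{equation}\label{eq:Elower}
        E(L-\delta)\ge\delta\sum_{b\in B_1}y_bs(b).
    \end{equation}

    For $j=1,\ldots,k$ in turn, choose $b_j\in B_j$ with $s_j=s(b_j)$ as small as possible, let $v_j\in N(b_j)$ attain the minimum defining $s(b_j)$, and put $B_{j+1}=B_j\setminus\Gamma(T_{v_j})$.
    For $1\le j\le k+1$ we have
    \[
        y(B_j)\ge\sigma-(j-1)g>(k+1-j)g.
    \]
    So these choices are possible, and there is also a vertex $b_{k+1}\in B_{k+1}$.
    If $j<\ell$, then $N(b_\ell)$ is disjoint from $T_{v_j}$.
    Therefore the sets
    \[
        N(b_1)\cap T_{v_1},\ \ldots,\ N(b_k)\cap T_{v_k},\ N(b_{k+1})
    \]
    are pairwise disjoint subsets of $A$, and so $a\ge(k+1)\delta-\sum_{j=1}^ks_j$.
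    Put $s_0=0$.
    Since $s_0\le s_1\le\cdots\le s_k$ and $s(b)\ge s_j$ for all $b\in B_j$,
    \begin{align*}
        \sum_{b\in B_1}y_bs(b)&\ge\sum_{j=1}^k(s_j-s_{j-1})\,y(B_j)
        \ge g\sum_{j=1}^k(s_j-s_{j-1})(k+1-j)\\
        &=g\sum_{j=1}^ks_j\ge g\bigl((k+1)\delta-a\bigr).
    \end{align*}
    As $L-\delta=g+E/g$, substituting this into \eqref{eq:Elower} and dividing by $g$ proves (ii).

    For (iii), let $\varepsilon=3g-\sigma$. Then $\varepsilon>0$, because $\delta\sigma\le ga<3\delta g$.
    There are at least $\delta(a+\sigma)$ edges between $A$ and $B$, so some $u\in A$ has $\abs{\Gamma(u)}\ge\delta+\sigma/3$.
    Hence
    \[
        \abs{T_u}\ge\abs{\Gamma(u)}-g\ge\delta-\varepsilon/3.
    \]
    Let $A'=A\setminus T_u$.
    It suffices to show that $\abs{A'}\ge2\delta-\varepsilon/2$, since then $3\delta-a\le5\varepsilon/6$.
    So we may assume that $\abs{A'}<2\delta$.

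    The set $B'=B\setminus\Gamma(T_u)$ has size $\abs{A'}+\sigma-f(T_u)\ge\abs{A'}+\sigma-g>0$, and all its neighbors lie in $A'$.
    Thus some $v\in A'$ has at least $\delta\abs{B'}/\abs{A'}\ge\delta+(\sigma-g)/2$ neighbors in $B'$.
    Let $T=T_u\cup T_v$.
    By Lemma~\ref{lem:identity}, $f(T)\le f(T_u)+g$, and therefore
    \[
        \abs{T\setminus T_u}\ge\abs{\Gamma(T)\setminus\Gamma(T_u)}-g\ge\delta+\frac{\sigma-g}2-g=\delta-\frac\varepsilon2.
    \]
    Finally, $y(\Gamma(T))\le2g<\sigma$, so some vertex of $B$ has no neighbor in $T$.
    Hence $\abs{A\setminus T}\ge\delta$ and $\abs{A'}\ge2\delta-\varepsilon/2$.
\end{proof}

\section{Extremal graphs}\label{sec:extremal}

\begin{proposition}\label{prop:H}
    Let $p\ge2$ and $q_1,\ldots,q_p\ge k\ge1$.
    The graph $G=H_k(q_1,\ldots,q_p)$ is $p$-colorable, has minimum degree $k$ and maximum degree $\Delta=(p-1)k+\max_jq_j$, and satisfies $i(G)=\abs{V(G)}-\Delta$.
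\end{proposition}
\begin{proof}
    The statements on colorings and degrees follow from the definition.
    Let $Q_j$ be the set of $q_j$ further vertices joined to $A_j$.
    A maximal independent set meets at most one of $A_1,\ldots,A_p$.
    So it is either $\bigcup_\ell Q_\ell$ or $A_j\cup\bigcup_{\ell\ne j}Q_\ell$ for some $j$, and all these sets are maximal independent.
    Their complements have sizes $pk$ and $(p-1)k+q_j$, the largest of which is $\Delta$.
\end{proof}

\begin{proposition}\label{prop:sharp}
    Let $\delta$ be a positive integer.
    \begin{enumerate}[(i)]
        \item For all integers $n\ge2\delta$ and $c\ge2$, the value in Theorem~\ref{thm:mindeg} equals $i(G)$ for some $c$-colorable $n$-vertex graph $G$ of minimum degree at least $\delta$.
        \item Let $\Delta$ and $p$ be integers with $\rho=\Delta/\delta\ge p\ge2$.
        The graph $G=H_\delta(p\times(\Delta-(p-1)\delta))$ is $p$-colorable, has minimum degree $\delta$ and maximum degree $\Delta$, and satisfies
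        \[
            1-\frac{i(G)}{\abs{V(G)}}=\frac{\rho}{p(\rho+2-p)}.
        \]
        The right-hand side equals $\lambda(\rho)$ if $\rho=2p-2$.
        For every $\Delta\ge2\delta$, it is at most $\frac{4\rho}{(\rho+2)^2-1}$ for some admissible $p$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    For (i), let $p$ be the smallest integer attaining the minimum in Theorem~\ref{thm:mindeg}.
    If $p=2$, take $G=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$.
    Otherwise $\lceil n/(p-1)\rceil>\lceil n/p\rceil+\delta$.
    This implies $n/(p-1)>n/p+\delta$, and so $n>p(p-1)\delta\ge2p\delta$.
    Write $n=n_1+\cdots+n_p$ with each $n_j\in\{\lfloor n/p\rfloor,\lceil n/p\rceil\}$.
    By Proposition~\ref{prop:H}, the graph $H_\delta(n_1-\delta,\ldots,n_p-\delta)$ is as required.

    In (ii), the graph $G$ has $\delta p(\rho+2-p)$ vertices, so the formula follows from Proposition~\ref{prop:H}.
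    For the remaining statements, note that $4p(\rho+2-p)=(\rho+2)^2-(\rho+2-2p)^2$ and that an integer $p$ nearest to $\rho/2+1$ satisfies $2\le p\le\rho$.
\end{proof}

\section{Main theorems}\label{sec:main}

In each proof below, we apply the notation of Section~\ref{sec:lem} to the graph $G$.

\begin{proof}[Proof of Theorem~\ref{thm:mindeg}]
    The last statement follows from the first by taking $c$ large, and the lower bound is Proposition~\ref{prop:sharp}(i).
    For the upper bound, let $G$ be a $c$-colorable $n$-vertex graph of minimum degree at least $\delta$.
    Since $n-i(G)$ is an integer, it is enough to find $p\in\{2,\ldots,c\}$ with
    \begin{equation}\label{eq:goal}
        n-i(G)\ge n/p+(p-2)\delta.
    \end{equation}
    If $B=\emptyset$, then $p=2$ works by Lemma~\ref{lem:crown}(ii).
    So assume that $B\neq\emptyset$, and hence $a\ge\delta$.

    Let $g$ be the maximum of $f(I\cap A)$ over all maximal independent sets $I$ of $G$.
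    Every vertex belongs to a maximal independent set, so Lemma~\ref{lem:round} applies with this $g$.
    By Lemma~\ref{lem:crown}(ii), $n-i(G)\ge\abs R/2+a+g$.
    As $n=\abs R+2a+\sigma$, the inequality \eqref{eq:goal} follows from
    \begin{equation}\label{eq:goal2}
        \sigma\le pg+(p-2)(a-p\delta).
    \end{equation}
    Suppose for a contradiction that \eqref{eq:goal2} fails for every $p\in\{2,\ldots,c\}$.

    Extend the color classes of $G$ to maximal independent sets $I_1,\ldots,I_c$.
    These cover $A$, so $\sigma=f(A)\le cg$ by Lemma~\ref{lem:identity}.
    Since \eqref{eq:goal2} fails for $p=c$, we have $a<c\delta$.
    Since it fails for $p=2$, we have $\sigma>2g$, and Lemma~\ref{lem:round}(i) gives $a>2\delta$.
    We can therefore write $a=k\delta+t$ with integers $2\le k\le c-1$ and $0\le t<\delta$.

    The failure of \eqref{eq:goal2} for $p=k$ and for $p=k+1$ means that
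    \begin{equation}\label{eq:fail}
        \sigma>kg+(k-2)t\quad\text{and}\quad\sigma>(k+1)g-(k-1)(\delta-t).
    \end{equation}
    If $k=2$, then the second inequality contradicts Lemma~\ref{lem:round}(iii). Thus $k\ge3$.
    In terms of $E=ga-\delta\sigma$ and $h=g-(k-2)\delta$, the inequalities \eqref{eq:fail} become
    \[
        E<th\quad\text{and}\quad E<(\delta-t)(\delta-h).
    \]
    As $E\ge0$, the first shows that $h>0$, and so $g>\delta>t$.
    Adding $\delta-t$ times the first to $t$ times the second gives $E<t(\delta-t)$.
    Hence $E/g<\delta-t$, and
    \[
        E+\frac{E^2}{g^2}<t(\delta-t)+(\delta-t)^2=\delta\bigl((k+1)\delta-a\bigr).
    \]
    Since $\sigma>kg$ by \eqref{eq:fail}, this contradicts Lemma~\ref{lem:round}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
    We apply \eqref{eq:expect} to a random-order set.
    \begin{claim}\label{clm:local}
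        For every $b\in B$, we have $1-y_b+y_b\pi_b\ge\lambda(\rho(b))(2-y_b)$.
    \end{claim}
    \begin{proof}
        If $y_b=0$, then this holds because $\lambda\le1/2$.
        Otherwise let $r=1/(1-y_b)$ and $x=\rho(b)$.
        By Lemma~\ref{lem:random},
        \begin{equation}\label{eq:perb}
            1-y_b+y_b\pi_b\ge\frac1r+\frac{1-1/r}{x+1-r}=\frac{x}{(r+1)(x+1-r)}\,(2-y_b).
        \end{equation}
        As a function of $r$, the product $(r+1)(x+1-r)$ has its unique maximum $(x+2)^2/4$ at $r=x/2$.
        This proves the claim when $x\ge2$.
        When $x\le2$, the product is decreasing for $r\ge1$, and so it is at most $2x$.
    \end{proof}
    Recall that $2-y_b=1+\sum_{v\in N(b)}z_v\beta_b$.
    By \eqref{eq:expect} and Claim~\ref{clm:local},
    \[
        n-i(G)\ge\frac{\abs R}2+\sum_{b\in B}\lambda(\rho(b))+\sum_{v\in A}\sum_{b\in\Gamma(v)}z_v\beta_b\,\lambda(\rho(b)).
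    \]
    By Lemma~\ref{lem:weights}(i), the inner sum for $v\in A$ is a weighted average of the numbers $\lambda(\rho(b))$ with $b\in\Gamma(v)$.
    Since $\lambda$ is non-increasing and at most $1/2$, each vertex $v$ of $G$ contributes at least $\lambda(\rho^*(v))$ to the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
    The listed graphs attain equality by Proposition~\ref{prop:sharp}(ii).
    Conversely, suppose that $n-i(G)=\lambda(\rho)n$.
    For every random-order set,
    \[
        n-i(G)\ge\frac{\abs R}2+\sum_{b\in B}\lambda(\rho(b))(2-y_b)\ge\lambda(\rho)n
    \]
    by \eqref{eq:order}, \eqref{eq:expect}, and Claim~\ref{clm:local}.
    So every inequality used in deriving this is tight.
    Since $\lambda(\rho)<1/2$ and $\lambda$ is strictly decreasing on $[2,\infty)$, we have $R=\emptyset$, and $\rho(b)=\rho$ and $y_b>0$ for every $b\in B$.
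    Moreover, $1/(1-y_b)=\rho/2$ by the proof of Claim~\ref{clm:local}. Put $r=\rho/2$.

    Let $b\in B$, $K=N(b)$, and $k=\abs K$.
    Equality in \eqref{eq:cs1}, \eqref{eq:cs2}, and \eqref{eq:expect} gives the following.
    Here (b) and (c) hold for every order of $A$ and every maximal independent set $I\supseteq P$, because each order has positive probability and the choice of $I$ was arbitrary.
    \begin{enumerate}[(a)]
        \item $K$ is independent, and each of its vertices has exactly $kr$ neighbors in $A$ and exactly $kr$ neighbors in $B$.
        \item If $I$ meets $K$, then $\mathcal E_v$ holds for some $v\in K$.
        \item If $I$ meets $K$, then $K\subseteq I$, since the term $\beta_b\,z(K\setminus I)$ in \eqref{eq:identity} must vanish.
    \end{enumerate}

    We first show that all vertices of $K$ have the same neighbors in $A$.
    Otherwise some $u\in A$ is adjacent to $v'\in K$ but not to $v\in K$, and $u\notin K$ by (a).
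    For an order beginning with $u,v$, we get $v\in I$ and $v'\notin I$, contrary to (c).

    Let $X$ be this common set of neighbors.
    We next show that $K\cup X$ induces a component of $G[A]$.
    Otherwise some $u\in X$ has a neighbor $w\in A\setminus(K\cup X)$.
    Take $v\in K$ and an order beginning with $w,u,v$.
    No event $\mathcal E_{v'}$ with $v'\in K$ holds, because $u$ precedes all of $K$.
    On the other hand, each vertex of $X$ is preceded by a neighbor, namely $w$ or $v$.
    So $P\cap X=\emptyset$, and we may choose $I$ to contain $v$, contrary to (b).

    Thus each $N(b)$ is an independent subset of a component $C$ of $G[A]$, is completely joined to the rest of $C$, and has size $\abs{V(C)}/(r+1)$.
    Any two such subsets are equal or disjoint, and together they cover $A$.
    Hence $p=r+1$ is an integer, each component of $G[A]$ is a complete $p$-partite graph with parts of equal size, and each $N(b)$ is one of the parts.
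    By (a), a part of size $k$ is the neighborhood of exactly $(p-1)k$ vertices of $B$.
    Therefore every component of $G$ is isomorphic to $H_k(p\times(p-1)k)$ for some $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colorable}]
    Tightness is Proposition~\ref{prop:sharp}(ii) with $p=c$.
    For the bound, let $\mu=\frac{\rho}{c(\rho+2-c)}$.
    We have $\mu\le1/2$ because $(c-2)(\rho-c)\ge0$.
    Also $1/c\le\mu\le\rho/c^2$, because $c\ge2$ and $\rho\ge2c-2$.
    Choose $\theta\in[0,1]$ with
    \[
        \mu=\frac\theta c+\frac{(1-\theta)\rho}{c^2}.
    \]
    With probability $\theta$, let $I$ be a maximal independent set containing a uniformly random one of the $c$ color classes. Otherwise let $I$ be a random-order set.
    By \eqref{eq:order} and \eqref{eq:expect}, it suffices to prove that
    \[
        1-y_b+y_b\pi_b\ge\mu(2-y_b)\quad\text{for every }b\in B.
    \]
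    This holds if $y_b=0$, since $\mu\le1/2$.
    Otherwise let $r=1/(1-y_b)$ and $x=\rho+1-r$.
    By Lemma~\ref{lem:random}, we have $x\ge1$ and $\pi_b\ge\theta/c+(1-\theta)/x$.
    After multiplication by $r$, the required inequality therefore follows from $\varphi(x)\ge0$, where
    \[
        \varphi(x)=1+(\rho-x)\left(\frac\theta c+\frac{1-\theta}x\right)-\mu(\rho+2-x).
    \]
    The function $\varphi$ is convex on $(0,\infty)$.
    The definition of $\mu$ gives $\varphi(c)=0$, and the choice of $\theta$ gives $\varphi'(c)=0$.
    Hence $\varphi(x)\ge0$ for all $x>0$.
\end{proof}

\end{document}
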